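# Normal covers of permutation groups: a logarithmic bound and its exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Lucchini proved that a noncyclic permutation group $G$ of degree $n$ has normal covering number $\gamma(G)\le (n+2)/2$. We prove that $\gamma(G)\le\frac12\log_2n+12$ unless $G$ has a large quotient $C_p\times C_p$ or a large alternating composition factor. The same bound holds for all primitive groups that are not large-base, and the coefficient $\frac12$ is optimal. We also determine the groups with $\gamma(G)>n/3+1$ and, for large $n$, the exact maximum of $\gamma$ in degree $n$.

## 1. Introduction

For a finite noncyclic group $G$, let $\gamma(G)$ be the least number of proper subgroups whose conjugates cover $G$.

### Known results

Garonzi and Lucchini [GL] proved that every noncyclic $G\le S_n$ satisfies
$$\gamma(G)\le (n+2)/2,\tag{1}$$
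with equality for $C_p^2\le S_{2p}$. To my knowledge this is still the best general bound, also for transitive and for primitive groups. Sharper results concern particular families.

* Bubboloni and Praeger [BP, Theorems A and D] proved that, for $m\ge5$,
$$\gamma(A_m),\gamma(S_m)\le \tfrac m4+1\ \ (m\text{ even}),\qquad \gamma(A_m)\le\tfrac m3+1,\ \ \gamma(S_m)\le\tfrac{m-1}2\ \ (m\text{ odd}).\tag{2}$$
They also proved $\gamma(S_p)=(p-1)/2$ for primes $p\ge5$, and $\gamma(S_{pp'})=\phi(pp')/2+1$ for odd primes $p\le p'$. Linear lower bounds and asymptotics are in [BPS] and [EM].
* Britnell and Maróti [BM] proved $\gamma(G)\le(d+1)/2$ for $\mathrm{SL}_d(q)\le G\le \mathrm{GL}_d(q)$ and $d>2$, with equality when $d$ is prime.
* Bubboloni, Spiga and Weigel [BSW] classified the simple groups with $\gamma=2$. They also computed $\gamma$ for almost simple groups with sporadic socle. It is at most $9$, and at most $3$ for Mathieu socles.

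### New results

Put
$$L(n)=\tfrac12\log_2n+12.$$
Call a group *just noncyclic* if it is noncyclic and all its proper quotients are cyclic. Every noncyclic $G$ has such a quotient $Q$, and $\gamma(G)\le\gamma(Q)$.

**Theorem 1.** *Let $G\le S_n$ be noncyclic and let $Q$ be any just noncyclic quotient of $G$. Then one of the following holds:*

1. *$\gamma(G)\le L(n)$;*
2. *$Q\cong C_p^2$ with $2p\le n$, and $\gamma(G)\le p+1$;*
3. *$Q$ has socle $A_m^t$ with $m\ge5$ and $mt\le n$, and $\gamma(G)\le m/2+1$.*

Let $a\le n$ be the largest integer such that $A_a$ is a composition factor of $G$, or $a=2p$ and $C_p^2$ is a quotient of $G$. Take $a=0$ if there is none. Then
$$\gamma(G)\le\max\{(a+2)/2,\ L(n)\}.$$

A primitive group is *large-base* if $A_m^s\le G\le S_m\wr S_s$, acting on $s$-tuples of $j$-subsets of an $m$-set, where $m\ge5$, $s\ge1$ and $1\le j<m/2$.

**Theorem 2.** *Let $G\le S_n$ be transitive and noncyclic.*

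1. *If $G$ is primitive and not large-base, then $\gamma(G)\le L(n)$.*
2. *If $G$ is primitive and $G\not\ge A_n$, then $\gamma(G)\le\max\{\sqrt{n/2}+\frac32,\ L(n)\}$.*
3. *If all alternating composition factors of $G$ have degree at most $m$, then $\gamma(G)\le\max\{\sqrt n+1,\ m/2+1,\ L(n)\}$. If $G$ is soluble, then $\gamma(G)\le\sqrt n+1$.*
4. *If $G\not\ge A_n$ and $n\ge56$, then $\gamma(G)\le n/4+1$.*

These bounds are sharp up to additive constants for infinitely many $n$. For an odd prime $d$, the group $\mathrm{SL}_d(2)$ is primitive of degree $n=2^d-1$ and has $\gamma=(d+1)/2>\frac12\log_2n$. For parts 2, 3 and 4, take respectively $S_p$ on pairs, the regular group $C_p^2$, and $S_p$ on the cosets of $A_{p-1}$. I do not claim that the constant $12$ is optimal.

**Theorem 3.** *Let $n\ge6$ and let $G\le S_n$ be noncyclic. Then $\gamma(G)>n/3+1$ if and only if one of the following holds.*

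1. *$G=P\times C$, where $P$ is generated by two disjoint $p$-cycles, $p>n/3$ is prime, and $C$ is a cyclic group on the remaining points. In this case $\gamma(G)=p+1$.*
2. *$G=\langle\mathrm{Alt}(\Delta),g\rangle$, where $m=|\Delta|$ is odd, $g$ preserves $\Delta$ and is odd on it, and $\gamma(S_m)>n/3+1$. In this case $\gamma(G)=\gamma(S_m)$.*

**Corollary 4.** *For $n\ge6$, equality holds in (1) only if $n=2p$ and $G$ is generated by two disjoint $p$-cycles. For all sufficiently large $n$, the maximum of $\gamma(G)$ over noncyclic $G\le S_n$ is the largest of the numbers*
$$p+1\ \ (2p\le n),\qquad \tfrac12(p-1)\ \ (p\le n),\qquad \tfrac12\phi(pp')+1\ \ (pp'\le n),$$
*where $p\le p'$ are odd primes.*

The proofs use the classification of finite simple groups. We write $\mu(G)$ for the least faithful permutation degree of $G$, and $\omega(k)$ for the number of primes dividing $k$.

## 2. Just noncyclic groups

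Let $Q$ be just noncyclic. If $Q$ is abelian, then $Q\cong C_p^2$ and $\gamma(Q)=p+1$. Otherwise $Z(Q)=1$, the subgroup $N=Q'$ is the unique minimal normal subgroup, and $Q=N\langle x\rangle$ for some $x$.

Suppose $N$ is abelian. For $g\notin N$, the subgroup $C_N(g)$ is normal in $Q$, and it is proper in $N$ because $Z(Q)=1$. So it is trivial, and $gN$ is a conjugacy class. Thus $N$ and $\langle x\rangle$ give $\gamma(Q)=2$.

For the rest of this section let $N=N_1\times\dots\times N_t\cong S^t$, with $S=N_1$ nonabelian simple. Then $x$ permutes the factors in a $t$-cycle. Moreover $k:=|Q:N|=te$, where $e$ is the order of the outer automorphism of $S$ induced by $x^t$.

Kovács and Praeger [KP] proved that $\mu(G/K)\le\mu(G)$ if $G/K$ has no nontrivial abelian normal subgroup. Easdown and Praeger [EP] proved that $\mu(S^t)=t\mu(S)$. So if $Q$ is a quotient of $G\le S_n$, then
$$t\mu(S)\le n.\tag{3}$$

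Let $c(S)$ be the least $c$ such that every coset $\theta$ of $S$ in $\mathrm{Aut}(S)$ is covered by at most $c$ conjugacy classes of proper subgroups of $X=\langle\theta\rangle$.

For $g\in xN$, let $y(g)$ be the automorphism of $S$ induced by $g^t$. All the $y(g)$ lie in one coset $\theta$. The next lemma is the argument of [GL] for such groups, in the form we need.

**Lemma 2.1.** *Let $H<X=\langle\theta\rangle$. One conjugacy class of proper subgroups of $Q$ covers all $g\in xN$ for which $y(g)$ lies in a conjugate of $H$. Any cover of $xN$ extends to a cover of $Q$ by adding $\omega(k)$ normal subgroups. In particular,*
$$\gamma(Q)\le\omega(k)+c(S).$$

*Proof.* We may assume that $H$ is maximal and meets $\theta$, so $HS=X$. Then $M=H\cap S$ is proper in $S$. Also $M\ne1$: otherwise $H$ is cyclic, whereas a finite group with an abelian maximal subgroup is soluble (Herstein).

If $y(g)\in H^s$ with $s\in S$, then $g$ normalises $\prod_{i=0}^{t-1}(M^s)^{g^i}$. This subgroup is $N$-conjugate to $\prod_{i=0}^{t-1}M^{x^i}$, whose normaliser in $Q$ is proper.

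If $gN$ generates $Q/N$, then some generator of $\langle g\rangle$ lies in $xN$. All other elements lie in one of the $\omega(k)$ normal subgroups of prime index. ∎

In Section 3.3 we show that $c(\mathrm{PSL}_2(q))\le2$, so $c(A_6)\le2$. Together with (2), this gives
$$c(A_m)\le m/2,\qquad\text{and}\qquad c(A_m)\le m/4+1\ \text{ for even }m.\tag{4}$$
For alternating groups we can remove the dependence on $t$.

**Proposition 2.2.** *If $S=A_m$, then $\gamma(Q)\le\max\{m/2+1,\ m/3+4\}$. If $m$ is even, then $\gamma(Q)\le m/3+4$.*

*Proof.* If $k$ is a power of $2$, use Lemma 2.1 and (4). Otherwise let $\ell\ge3$ be the largest prime dividing $k$. Then $\ell\nmid e$.

Let $u\in Q\setminus N$ have order $\ell$. It permutes the $N_i$ in cycles of length $\ell$, so $N\langle u\rangle$ is a regular wreath product with base $N$. All complements to the base of such a product are conjugate, and $Q/N$ has only one subgroup of order $\ell$. Hence the proper subgroups $C_Q(u)$ form at most one conjugacy class $\mathcal D$. It covers every $g$ such that $\ell$ divides the order of $gN$ but not that of $\langle g\rangle\cap N$.

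If $\ell>m$, then $\mathcal D$ and the normal subgroup of index $\ell$ cover $Q$. If $\ell\le m=6$, Lemma 2.1 gives $\gamma(Q)\le5$. So let $\ell\le m\ne6$, and let $g\in xN$.

The element $g^t$ has the same order as $y(g)\in S_m$, since it commutes with $g$, which permutes the factors transitively. If this order is prime to $\ell$, then $\mathcal D$ covers $g$. Otherwise $y(g)$ has a cycle of length $j\ell$, with $1\le j\le m/\ell$. For each $j$, one class of proper subgroups of $X$ covers all such permutations. We use set stabilisers if $j\ell<m$, stabilisers of partitions into $\ell$-sets if $j\ell=m>\ell$, and Sylow $\ell$-subgroups if $m=\ell$.

There are at most $\ell/3+2$ primes up to $\ell$. By Lemma 2.1,
$$\gamma(Q)\le(\ell/3+2)+1+m/\ell\le m/3+4,$$
because $3\le\ell\le m$. ∎

## 3. Groups of Lie type and the proof of Theorem 1

### 3.1. Set-up

Let $S=\mathbf G^F/Z(\mathbf G^F)$ be simple, where $\mathbf G$ is a simply connected simple algebraic group over $\overline{\mathbb F}_r$. Let $\Gamma$ be its group of algebraic graph automorphisms. Let $\varphi$ be the standard Frobenius map, replaced by its square root for $B_2,F_4$ when $r=2$ and for $G_2$ when $r=3$.

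Put $D=\Gamma\times\langle\varphi\rangle$ and $\mathcal A=\mathrm{Inn}(\mathbf G)\rtimes D$. We may take $F\in D$, and then $\mathrm{Aut}(S)=C_{\mathcal A}(F)/\langle F\rangle$ [GLS, §2.5]. The *degree* of an element of $\mathcal A$ is its exponent of $\varphi$. Elements of degree zero are algebraic automorphisms, and elements of positive degree are Steinberg endomorphisms.

Fix a coset $\theta$ and lift it to a coset $y_0S\subseteq C_{\mathcal A}(F)$. For $y\in y_0S$, apply the Euclidean algorithm to the degrees of $F$ and $y$. This gives new generators of the abelian group they generate:
$$A:=\langle F,y\rangle=\langle\sigma,\alpha\rangle,\qquad \deg\sigma>0,\quad\deg\alpha=0,\quad F=\sigma^u\alpha^v.$$
The integers $u,v$ and the images $\sigma_0,\delta\in D$ of $\sigma,\alpha$ do not depend on $y$. This change of generators is a form of Shintani descent; compare [H].

We shall find an $A$-stable object that $S$ does not stabilise. Then $y$ lies in its stabiliser in $X$, which is a proper subgroup. The objects will be proper parabolic subgroups, maximal tori, and proper nonzero subspaces of the natural module or pairs of these. None is $S$-stable; for tori this holds because $|S|>|W|$, where $W$ is the Weyl group.

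It therefore suffices to count $S$-orbits of the objects used. We need two consequences of the Lang–Steinberg theorem [MT, §§21, 25].

* The $F$-fixed points of a $\mathbf G$-orbit with stabiliser $\mathbf H$ form at most $|\mathbf H:\mathbf H^\circ|$ orbits of $S$.
* The $S$-orbit of an $F$-stable maximal torus is determined by the $W$-class of the element of $WF$ by which $F$ acts on it.

### 3.2. A bound for all types

Let $Y$ be the real cocharacter space of the standard torus, and let $Y^\delta$ and $W^\delta$ denote the fixed points of $\delta$. Call $w\sigma_0\in W^\delta\sigma_0$ *elliptic* if it has no positive real eigenvalue on $Y^\delta$.

**Lemma 3.1.** *Either $A$ stabilises a proper parabolic subgroup, or it stabilises a maximal torus on which, after conjugation to the standard torus, $\alpha$ acts as $\delta$ and $\sigma$ acts as an elliptic element of $W^\delta\sigma_0$.*

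*Proof.* Let $\mathbf C=C_{\mathbf G}(\alpha)^\circ$. If its unipotent radical is nontrivial, the Borel–Tits construction attaches to that radical a canonical proper parabolic subgroup, which is $A$-stable.

So suppose $\mathbf C$ is reductive, and choose a $\sigma$-stable maximal torus $\mathbf T_0$ of $\mathbf C$. Then $\mathbf T=C_{\mathbf G}(\mathbf T_0)$ is connected, reductive and $A$-stable. We have
$$C_{\mathbf T}(\alpha)^\circ\le C_{\mathbf C}(\mathbf T_0)=\mathbf T_0\le Z(\mathbf T).$$
Thus $\alpha$ has finitely many fixed points on the semisimple group $[\mathbf T,\mathbf T]$. A connected group admitting such an algebraic automorphism is soluble [St, 10.12]. Hence $\mathbf T$ is a maximal torus.

No root vanishes on $\mathbf T_0$, so a generic cocharacter of $\mathbf T_0$ defines an $\alpha$-stable Borel subgroup containing $\mathbf T$. Conjugate this pair to the standard pair. Then $\alpha$ acts as $\delta$ and $\sigma$ acts as some $w\sigma_0$. Since they commute, $w\in W^\delta$. An eigenvector of $w\sigma_0$ in $Y^\delta$ with positive eigenvalue defines an $A$-stable proper parabolic subgroup. ∎

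In the first case, enlarge the parabolic so that its type omits a single $\langle\sigma_0,\delta\rangle$-orbit of nodes. This leaves at most $\operatorname{rank}\mathbf G$ orbits of $S$. In the second case $F$ acts as $(w\sigma_0)^u\delta^v$, so each elliptic $W^\delta$-class contributes at most one orbit.

For $\delta=1$, the numbers of elliptic classes, including the twisted cases, are known [GP, GKP]:

* $30$ for $E_8$ and $12$ for $E_7$;
* at most $9$ for $E_6$ and $F_4$;
* at most $4$ for $D_4$, $G_2$ and $B_2$.

If $\delta\neq1$ in one of these types, then $\sigma_0$ is scalar on $Y^\delta$. For $E_6$, the group $W^\delta$ has type $F_4$, with $9$ elliptic classes. For $D_4$ it has type $B_3$ or $G_2$, with $3$. Hence
$$c(S)\le38,\ 19,\ 15,\ 13,\ 8,\ 6,\ 6\quad\text{for}\quad \mathbf G=E_8,\ E_7,\ E_6,\ F_4,\ D_4,\ G_2,\ B_2.\tag{5}$$

### 3.3. The remaining classical groups

Let $V$ be the natural module of $\mathbf G$, of dimension $d$. Odd-dimensional orthogonal groups are taken in odd characteristic.

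**Lemma 3.2.** *Let $\beta$ be a nondegenerate bilinear form on $V$ and $z$ an isometry. Let $s$ be a semisimilarity with field automorphism $\lambda\mapsto\lambda^{q_0}$, $q_0>1$, and suppose $zs=\epsilon sz$ with $\epsilon=\pm1$. Then one of the following holds.*

* *(a) Some $1$-space is stable under $s$ and $z$.*
* *(b) $d$ is even, and some nondegenerate subspace of even dimension $j$, $0<j<d/2$, is stable under $s$ and $z$.*
* *(c) $V=U_1\oplus U_2$, where the $U_i$ are $z$-stable, have dimension $d/2$ and are permuted by $s$. Either $U_i^\perp=U_{3-i}$ for both $i$, or $U_i^\perp=U_i$ for both $i$ and $z-1$ is invertible.*

*Proof.* Let $\Lambda$ be the set of eigenvalues of $z$, with generalised eigenspaces $V_\lambda$. Put $\psi(\lambda)=\epsilon\lambda^{q_0}$ and $\iota(\lambda)=\lambda^{-1}$. These maps commute. We have $sV_\lambda=V_{\psi(\lambda)}$, and $\beta(V_\lambda,V_\nu)=0$ unless $\nu=\iota(\lambda)$. So $B=\langle\psi,\iota\rangle$ permutes $\Lambda$ and preserves multiplicities.

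If $\psi$ fixes some $\lambda\in\Lambda$, Lang's theorem gives a nonzero $s$-fixed vector in $\ker(z-\lambda)$, and (a) holds.

Otherwise every $B$-orbit has even size. Indeed, either $\iota$ acts freely on it, or it consists of the two points $\pm1$. The sum of the $V_\lambda$ over an orbit is therefore nondegenerate of even dimension. If there are several orbits, we obtain (b) or (c).

If there is one orbit, the abelian group $B$ induces a regular group of even order on $\Lambda$. The two orbits of a subgroup of index $2$ give (c). ∎

**Symplectic and orthogonal groups, other than types $B_2$ and $D_4$.** Here $\alpha$ is induced by an isometry $z$ and $\sigma$ by a semisimilarity $s$. Their commutator is a scalar isometry, so Lemma 3.2 applies. There are $\lceil d/4\rceil-1$ values of $j$ in (b).

In the symplectic case, the stabilisers in (a) and (b) are connected. Each of the two kinds of decomposition in (c) has a stabiliser with two components. So $c(S)\le\lceil d/4\rceil+4$.

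In the orthogonal case we may count components in the connected group $\mathrm{SO}(V)$. Indeed, the identity component of each stabiliser contains the $\mathrm{SO}_2$ of a nondegenerate plane, and so has connected preimage in $\mathrm{Spin}(V)$. If $r=2$ and $U_i^\perp=U_i$ in (c), then $U_i=(z-1)U_i$ is totally singular, since the quadratic form takes the value $\beta(zw,w)=0$ at $zw-w$ for $w\in U_i$. The numbers of $S$-orbits are at most:

* $1+2$ for singular and nonsingular $1$-spaces;
* $2$ for each $j$ in (b);
* $4$ for orthogonal decompositions in (c);
* $4$ for totally singular decompositions if $d/2$ is even (two $\mathbf G$-orbits, with two components each), and $1$ if $d/2$ is odd.

In total, $c(S)\le d/2+9$.

**Linear and unitary groups.** Now $\mathbf G=\mathrm{SL}(V)$. There are three cases, and which one occurs does not depend on $y$.

*Case 1: $\delta=1$ and $\sigma_0\in\langle\varphi\rangle$.* In a suitable basis, $\sigma$ is the standard $q_0$-Frobenius map and $\alpha$ is induced by some $z\in\mathrm{GL}_d(q_0)$. If the characteristic polynomial of $z$ is reducible over $\mathbb F_{q_0}$, then $A$ stabilises a nonzero subspace of dimension at most $d/2$. Otherwise $A$ stabilises the maximal torus centralising $z$. On this torus $\alpha$ is trivial and $\sigma$ acts through a $d$-cycle, so these tori form one orbit. The total is at most $d/2+1$. This is the only case when $d=2$, so $c(\mathrm{PSL}_2(q))\le2$.

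*Case 2: $\delta\ne1$.* Replacing $\sigma$ by $\sigma\alpha$ if necessary, we may assume that $\sigma$ is induced by a semilinear map $s$. The automorphism $\alpha$ acts on subspaces by $U\mapsto U^\perp=\{w:\beta(U,w)=0\}$ for a nondegenerate bilinear form $\beta$. Since $\sigma$ commutes with $\alpha$, the map $s$ is a semisimilarity of $\beta$.

Define $z$ by $\beta(w',w)=\beta(w,zw')$. Then $z$ is an isometry commuting with $s$, and $U^{\perp\perp}=zU$. So Lemma 3.2 gives an $A$-stable pair $\{U,U^\perp\}$. There are two orbits in (a), according to incidence, one for each $j$ in (b), and at most two in (c). The total is $2$ for odd $d$, and at most $\lceil d/4\rceil+3\le d/2+2$ for even $d\ge4$.

*Case 3: $\delta=1$ and $\sigma_0\notin\langle\varphi\rangle$.* Apply Lemma 3.1. Parabolic subgroups contribute $\lfloor d/2\rfloor$ orbits. In the torus case $\alpha$ fixes all roots, and $\sigma$ permutes them by $e_i-e_j\mapsto e_{\pi j}-e_{\pi i}$ for some $\pi\in S_d$. The $d$-cycles $\pi$ contribute one orbit.

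For any other $\pi$, a proper nonempty $\pi$-invariant set of coordinates gives an $A$-stable pair of complementary subspaces. These pairs contribute at most $\lfloor d/2\rfloor+1$ orbits. The total is at most $d+2$. If $S=\mathrm{PSL}_d(q)$, this case forces $u$ to be even, so $q$ is a square.

### 3.4. Comparison with the degree

**Proposition 3.3.** *Let $S$ be a nonabelian simple group that is not alternating. Let $\omega^*$ be the number of primes $\ge5$ dividing $|\mathrm{Out}(S)|$. Then*
$$c(S)+\omega^*\le\log_4\mu(S)+10.$$

*Proof.* For sporadic groups, $\omega^*=0$ and $c(S)\le9$ by [BSW]. The Tits group and its automorphism group each have five classes of subgroups of prime order [At]. The centralisers of these subgroups form a cover, so $c(S)\le5$, and again $\omega^*=0$.

Otherwise $S$ is of Lie type over $\mathbb F_q$, with $q=r^f$. The table collects the bounds above. It also gives an exponent $b$ with $\mu(S)\ge q^b$, read from the minimal degrees in [GMPS, Table 4].

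| $S$ | bound for $c(S)$ | $b$ |
|---|---|---|
| $\mathrm{PSL}_d(q)$, $d\ge3$ | $d+2$, and $d/2+2$ if $q$ is not a square | $d-1$ |
| $\mathrm{PSU}_d(q)$, $d\ge3$ | $d+2$ | $2d-4$ |
| $\mathrm{PSL}_2(q)$ | $2$ | $1$ |
| symplectic, orthogonal | $d/2+9$ | $d-2$ |
| ${}^2B_2,\ G_2,\ {}^2G_2,\ {}^3D_4$ | $8$ | $2$ |
| $F_4,\ {}^2F_4$ | $13$ | $10$ |
| $E_6,\ {}^2E_6$ | $15$ | $16$ |
| $E_7$ | $19$ | $27$ |
| $E_8$ | $38$ | $57$ |

Put $h=\log_4(q/2)\ge0$, so that $\log_4\mu(S)\ge b/2+bh$. Outside the first two rows, $c(S)\le b/2+10$ and $\omega^*\le\log_4f\le h$, which suffices.

In the first two rows, $\omega^*\le\log_4(f(q+1))\le2h+1$. Also $c(S)\le b/2+(b-2)h+4$; for linear groups with $q\ge4$ this uses $h\ge\frac12$. Adding the two inequalities gives the result. ∎

**Proof of Theorem 1.** If $Q\cong C_p^2$, then $p^2\mid n!$, so $2p\le n$. If $Q$ is soluble and nonabelian, then $\gamma(Q)=2$. If $Q$ has socle $A_m^t$, use (3) and Proposition 2.2, noting that $m/3+4\le\max\{m/2+1,10\}$.

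In the remaining case $\omega(k)\le2+\log_4t+\omega^*$. Lemma 2.1, Proposition 3.3 and (3) give
$$\gamma(Q)\le\log_4(t\mu(S))+12\le L(n).\qquad∎$$

## 4. Transitive groups with a quotient $C_p^2$

**Lemma 4.1.** *Let $G$ have abelian Sylow $p$-subgroups. Let $K\trianglelefteq H\le G$, where $|G:H|<p$ and $K$ has trivial core in $G$. If $C_p^2$ is a quotient of $G$, then it is a quotient of $H/K$.*

*Proof.* Let $P$ be a Sylow $p$-subgroup of $G$. By transfer, $Z=P\cap Z(N_G(P))$ is isomorphic to the Sylow $p$-subgroup of $G/G'$. So $Z$ is noncyclic.

The core of $H$ has index prime to $p$, so it contains $P$. The Frattini argument gives $G=HN_G(P)$. Hence $Z\cap K$ lies in every conjugate of $K$, and is trivial. Thus $Z$ embeds in $H/K$. Its image is central in $N_{H/K}(PK/K)=N_H(P)K/K$. Now apply transfer in $H/K$. ∎

**Lemma 4.2.** *Let $p\ge5$ and $r$ be primes, and let $H\le\mathrm{GL}(V)=\mathrm{GL}_d(r)$ be irreducible with a quotient $C_p^2$. Then $|V|\ge4^{p-1}$.*

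*Proof.* Take a counterexample with $|V|$ least. Then $d<2p-2$.

If $r=p$, then $d<p-1$. By [GGLV], a completely reducible subgroup of $\mathrm{GL}_d(p)$ has at most $(3d/2-1)/(p-1)$ composition factors of order $p$. This number is less than $2$, a contradiction.

So $r\ne p$. The Sylow $p$-subgroups of $\mathrm{GL}(V)$ are abelian, since otherwise $d\ge p\cdot\mathrm{ord}_p(r)$ and $|V|\ge(p+1)^p$.

Suppose $H$ preserves a decomposition $V=V_1\oplus\dots\oplus V_s$ with $s>1$. If $|V_1|\le3$, then $H\le C_2\wr S_s$ with $s<2p$, so $p^2\nmid|H|$. Hence $|V_1|\ge4$ and $s<p$. By Lemma 4.1, the irreducible group induced on $V_1$ is a smaller counterexample. So $H$ is primitive, and its normal subgroups act homogeneously.

Let $Z$ be a maximal abelian normal subgroup of $H$. It spans a field $K$, so it is cyclic. Put $C=C_H(Z)$, so that $H/C\le\mathrm{Gal}(K/\mathbb F_r)$. If $p$ divides $|H:C|$, then $[K:\mathbb F_r]=d=p$ and $r\le3$. Then $|H|$ divides $p(r^p-1)$, which is not divisible by $p^2$. Hence $C$ maps onto $C_p^2$. Since $O_p(C)\le Z$ is cyclic, $p$ divides $|C:F^*(C)|$.

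Every characteristic abelian subgroup of $O_\ell(C)$ lies in $Z$. By P. Hall's theorem, $O_\ell(C)$ either lies in $Z$ or is the central product of $O_\ell(Z)$ with an extraspecial group of order $\ell^{1+2j_\ell}$. Let $E$ be the product of the components of $C$. As $F^*(C)$ contains its centraliser in $C$, we obtain an embedding
$$C/F^*(C)\hookrightarrow\mathrm{Out}(E/Z(E))\times\prod_\ell\mathrm{Sp}_{2j_\ell}(\ell).$$

Suppose $p$ divides the order of the first factor. Since $E$ is homogeneous, it has at most $\log_2d<p$ components. So $p\mid|\mathrm{Out}(S)|$ for some simple factor $S$ of $E/Z(E)$, necessarily of Lie type over some $\mathbb F_q$. The groups $\mathrm{PSL}^\pm_u(q)$ with $p\mid(u,q\mp1)$ have nonabelian Sylow $p$-subgroups. So $p$ must come from field automorphisms, and $q$ is a $p$th power.

* If $r\nmid q$, the Landazuri–Seitz bounds [LS] give $d\ge(q-1)/2\ge(2^p-1)/2>2p$.
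* If $q=r^f$, then $|S|$ is divisible by a primitive prime divisor of $r^{2f}-1$, or of $r^{4f}-1$ for Suzuki groups. So $d\ge2f\ge2p$.

Both are impossible.

Thus $p$ divides $|\mathrm{Sp}_{2j}(\ell)|$ for some $\ell\ne p$ and $j=j_\ell$, whence $\ell^j\ge p-1$. The centre of the extraspecial group acts by scalars of $K$, so $\ell$ divides $|K|-1$ and $\ell^j$ divides $\dim_KV$. Since $|V|<4^{p-1}$, we get $|K|=3$ and $\ell=2$.

Now $2^j\mid d$ and $d<2p-2\le2^{j+1}$, so $d=2^j$. Therefore $O_2(C)$ is absolutely irreducible and equals $F^*(C)$. It follows that $p^2$ divides $\prod_{i\le j}(2^i-1)(2^i+1)$. But $2^i+1<p$ for $i<j$, and $2^j+1<2p$. This is a contradiction. ∎

**Proposition 4.3.** *Let $G\le S_n$ have a quotient $C_p^2$.*

1. *If $G$ is primitive and $p\ge5$, then $n\ge4^{p-1}$.*
2. *If $G$ is transitive, then $n\ge p^2$.*

*Proof.* (1) If $G=V\rtimes H$ is affine, then $V\le G'$, and Lemma 4.2 applies to $H$.

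Otherwise let $S^s$ be a minimal normal subgroup, and suppose $n<4^{p-1}$. The O'Nan–Scott theorem gives $n\ge5^s$, so $s<p$. The group $G/\mathrm{soc}(G)\le\mathrm{Out}(S)\wr S_s$ has a quotient $C_p^2$. If $\mathrm{Out}(S)$ has cyclic Sylow $p$-subgroups, this contradicts Lemma 4.1, applied to the stabiliser of one factor and its map to $\mathrm{Out}(S)$. So $S=\mathrm{PSL}^\pm_u(q)$ with $p\mid(u,q\mp1)$. Then $n\ge\mu(S)\ge q^{u-1}\ge4^{p-1}$, a contradiction.

(2) Take a counterexample of least degree. Then $2p\le n<p^2$, so $p\ge3$ and the Sylow $p$-subgroups are abelian. If $G$ is primitive, part 1 forces $p=3$. Then $G$ contains a Sylow $3$-subgroup of $S_n$, hence a $3$-cycle, hence $A_n$. This is impossible.

So $G$ has a nontrivial system of $s$ blocks. If $n/s<p$, the kernel of the action on blocks is a $p'$-group, and that action is a smaller counterexample. Otherwise $s<p$, and by Lemma 4.1 the group induced on one block is a smaller counterexample. ∎

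## 5. Proof of Theorem 2

We use two known facts.

* A primitive group of degree $m$ not containing $A_m$ has order less than $4^m$ [PS].
* A finite linear group of dimension $d$ with a composition factor $A_m$, $m\ge9$, has $d\ge m-2$. This follows from the Feit–Tits theorem [FT] and the minimal projective degrees of $A_m$; see [KL, §5.3].

Let $G$ be primitive with $\gamma(G)>L(n)$, and apply Theorem 1. Its second case is excluded, since Proposition 4.3 would give $p+1\le\log_4n+2$. So $Q$ has socle $A_m^t$ and $\gamma(G)\le m/2+1$. In particular,
$$n<2^{m-22}.\tag{6}$$

By the second fact, $G$ is not affine. Write $\mathrm{soc}(G)=S^s$. Then $5^s\le n$, so $s<m$. Since $\mathrm{Out}(S)$ is soluble, $S\cong A_m$. As $n<|S|$, the O'Nan–Scott theorem gives $G\le G_0\wr S_s$ in product action, where $G_0\in\{A_m,S_m\}$ is primitive of some degree $n_0\le n$. Let $M$ be a point stabiliser in $G_0$, viewed in the natural action on $m$ points.

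If $M$ is primitive, then $n_0>m!/(2\cdot4^m)\ge2^{m-1}$, because $m!\ge8^m$ for $m\ge22$. This contradicts (6).

If $M$ is imprimitive with $b$ blocks of size $u$, then
$$n_0=\prod_{i=2}^b\binom{iu-1}{u-1}.$$
Each factor is at least $3^{u-1}$, and those with $i\ge4$ are at least $4^{u-1}\ge2^u$. For $b\ge3$ we obtain $n_0\ge2^{m-3}$, contradicting (6). For $b=2$, the number $m$ is even and $n\ge3^{m/2-1}$. Proposition 2.2 then gives $\gamma(G)\le m/3+4\le\log_4n+5$, again a contradiction.

So $M$ is intransitive and $G$ is large-base. This proves part 1. If also $G\not\ge A_n$, then $n\ge\binom m2$. So $m/2+1\le\sqrt{n/2}+\frac32$, which proves part 2.

Part 3 follows from Theorem 1 and Proposition 4.3(2). For the soluble case, recall that a soluble just noncyclic group is $C_p^2$ or has $\gamma=2$.

Finally, an alternating composition factor of an imprimitive group of degree $n$ has degree at most $n/2$. Since $L(n)\le n/4+1$ for $n\ge56$, part 4 follows from parts 2 and 3. ∎

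## 6. The extremal groups

**Lemma 6.1.** *Let $Q$ be just noncyclic with nonabelian socle $S^t$. Then $\gamma(Q)\le t\mu(S)/3+1$, unless $Q\cong S_m$ with $m$ odd.*

*Proof.* First let $S=A_m$. For $t=1$ use (2), or Lemma 2.1 if $m=6$. For $t\ge2$ we have $\omega(k)\le\omega(2t)\le t-1$, so (4) gives $\gamma(Q)\le t-1+m/2\le tm/3+1$.

Now let $S$ be non-alternating. Since $\omega(t)\le t-1$, it suffices to prove
$$c(S)+\omega(|\mathrm{Out}(S)|)\le\mu(S)/3+1.\tag{7}$$
By Proposition 3.3 the left side is at most $L(\mu(S))$. This proves (7) when $\mu(S)\ge42$. The remaining groups are as follows, with the bounds on $c(S)$ taken from Section 3 and [BSW].

* $\mathrm{PSL}_2(q)$ with $7\le q\le37$, $q\ne9$. Here $\mu(S)\ge7$ and the left side is at most $3$, except for $q=27$, where it is at most $4$ and $\mu(S)=28$.
* $\mathrm{PSL}_3(3)$ and the Mathieu groups. Here $\mu(S)\ge11$ and the left side is at most $4$.
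* $\mathrm{PSL}_3(4)$, $\mathrm{PSL}_3(5)$, $\mathrm{PSL}_4(3)$, $\mathrm{PSL}_5(2)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_4(2)$ and $\mathrm{Sp}_6(2)$. Here $\mu(S)\ge21$ and the left side is at most $6+2$. ∎

**Proof of Theorem 3.** Suppose $\gamma(G)>n/3+1$. By Lemma 6.1, (2) and (3), every just noncyclic quotient of $G$ is one of
$$C_p^2\ \ (p>n/3),\qquad S_m\ \ (m\text{ odd},\ m>2n/3+3).\tag{8}$$

Suppose some $S_m$ occurs. Since $m\le n$, we have $m\ge11$. For some orbit $\Delta$, the constituent $G^\Delta$ has a composition factor $A_m$. It is primitive because $|\Delta|<2m$, and
$$|G^\Delta|\ge m!/2>8^{m-3}>4^n.$$
By [PS], $G^\Delta\ge\mathrm{Alt}(\Delta)$, and so $|\Delta|=m$.

Since $n-m<m$, the kernel of $G$ on the complement of $\Delta$ contains $\mathrm{Alt}(\Delta)$. The quotient $G/\mathrm{Alt}(\Delta)$ embeds in $C_2\times S_{n-m}$, and $n-m<n/3$. So it has no quotient in (8), and is therefore cyclic. A generator $g$ is odd on $\Delta$. Otherwise $G$ would be the direct product of $A_m$ and a cyclic group, with no quotient $S_m$. Thus $G$ has the form in part 2, and $\gamma(S_m)\ge\gamma(G)>n/3+1$.

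Suppose instead that only groups $C_p^2$ occur. Each such $p$ is at least $3$, so $p^2\ge3p>n$. By Proposition 4.3(2), every transitive constituent of $G$ is cyclic. So $G$ is abelian. It contains a Sylow $p$-subgroup $P$ of $S_n$, generated by two disjoint $p$-cycles, and lies in its centraliser $P\times S_{n-2p}$. Hence $G=P\times C$ with $C\le S_{n-2p}$. The group $C$ has no quotient in (8), so it is cyclic.

It remains to compute $\gamma$ for the two families. In each, $G$ has a central subgroup $Z$ with $G/Z\cong C_p^2$ or $S_m$, namely $C$ or the kernel on $\Delta$. The maximal subgroups not containing $Z$ are normal. Their indices are pairwise distinct primes, because $C$ is a cyclic $p'$-group in the first family and $G/G'$ is cyclic in the second.

By the Chinese remainder theorem, each coset of $Z$ contains an element outside all these subgroups. So in any normal cover by maximal subgroups, the members containing $Z$ already cover $G$. Therefore $\gamma(G)=\gamma(G/Z)$. ∎

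**Proof of Corollary 4.** The first assertion follows from Theorem 3 and (2).

For the second, the listed numbers are lower bounds for the maximum, by $C_p^2$ and by the values of $\gamma(S_p)$ and $\gamma(S_{pp'})$ in [BP]. For large $n$ there is a prime $p\in[n-n^{0.6},n]$ by [BHP]. For this prime, $(p-1)/2$ exceeds both $n/3+1$ and $\frac12(n-n^{2/3})+1$.

By Theorem 3 it remains to exclude $S_m$ where $m\le n$ is odd with at least three prime factors, counted with multiplicity. The least prime factor $\ell$ of $m$ is at most $n^{1/3}$. The conjugates of $S_{m/\ell}\wr S_\ell$ and of the groups $S_j\times S_{m-j}$, with $j<m/2$ and $\ell\nmid j$, cover $S_m$ (this cover is from [BP]). Hence
$$\gamma(S_m)\le\tfrac m2\left(1-\tfrac1\ell\right)+1\le\tfrac12(n-n^{2/3})+1.\qquad∎$$
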